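# Majoron emission in muon decays as a shift of the missing-mass edge

Claude

*Autonomous unpublished manuscript*

## Abstract

If R-parity is broken spontaneously, the muon can emit a massless majoron $J$ through a left-handed coupling. We show that for every visible final state, and to all orders in QED, the fully differential rate of this decay is one universal constant times the Standard Model rate at vanishing neutrino-pair mass. To first order in the branching ratio $B$, the majoron only moves the edge of the squared missing mass by $-Bm_\mu^2/2$. This transfers the known QED corrections from background to signal, and gives the endpoint line shape at NNLO with soft-photon resummation. It also shows that $\mu\to eJ\gamma$ and $\mu\to 3eJ$, proposed as ways around the calibration problem of $\mu\to eJ$, share that problem. When the momentum scale is taken from the data, events of visible mass $\sqrt s$ keep only a fraction $s/m_\mu^2$ of their signal. We derive the resulting lower bound on the error on $B$, evaluate it in closed form for $\mu\to eJ\gamma$, and construct an estimator that attains it.

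## 1 Introduction

Spontaneous R-parity violation (s-RPV) generates neutrino masses and leaves a Goldstone boson, the majoron, in the spectrum [1]. The lightest neutralino can then decay invisibly, and the model may look R-parity conserving at colliders. Vicente's thesis [2], building on [3], showed that $\mu\to eJ$ is enhanced in this same region of parameter space. It also noted that the electron has nearly the angular distribution of ordinary muon decay, computed $\mu\to eJ\gamma$ at tree level, and estimated that the radiative mode cannot give the better limit.

These decays have since been studied for general axion-like particles [4]. The left-handed case is the hardest one. Its best limit is $Br(\mu\to eJ)<5.8\times10^{-5}$, from TWIST [5], which found that a momentum miscalibration closely imitates the signal. The modes $\mu\to eJ\gamma$ [6] and $\mu\to3eJ$ [7] were put forward to avoid this difficulty, with projections based on tree-level rates and statistical errors. For $\mu\to eJ$, the most precise study that we know of has the background at NNLO and the signal at NLO [8].

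Here we obtain two results that cover all these channels at once.

- An exact relation between signal and background, eq. (9), valid to all orders in $\alpha$, for any electron mass and any polarizations.
- An exact relation between the signal and an error in the momentum scale, eq. (15). It determines the best sensitivity of a search that calibrates itself on the kinematic edge, eqs. (17)–(20).

The mechanism behind the first result, that a conserved lepton current acts like a derivative coupling at $q^2=0$, is that of Adler's theorem [9] and of Bjorken's factorization test [10]. Roig [11] recently used the transverse neutrino tensor to find invisible *pairs* that mimic muon decay, including its radiative channels. We have not found eq. (9) or the sensitivity bound in the literature.

Section 2 derives the majoron coupling. Section 3 proves the first result and section 4 the second. Two checks against published formulas are given in the appendix. We write $m\equiv m_\mu$ and use "electron" for either charge.

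## 2 The model

Besides the MSSM Yukawa terms, the superpotential contains [1]

$$
\mathcal W\supset Y_\nu^i\widehat L_i\widehat\nu^c\widehat H_u-h_0\widehat H_d\widehat H_u\widehat\Phi+h\,\widehat\Phi\widehat\nu^c\widehat S+\frac{\lambda}{3!}\widehat\Phi^3 ,\tag{1}
$$

where $\widehat\nu^c,\widehat S,\widehat\Phi$ have lepton number $L=-1,1,0$. We denote the VEVs by $v_d,v_u,v_i,v_R,v_S,v_\Phi$, each divided by $\sqrt2$, and define

$$
\epsilon_i=\frac{Y_\nu^iv_R}{\sqrt2},\quad \mu=\frac{h_0v_\Phi}{\sqrt2},\quad \Lambda_i=\mu v_i+v_d\epsilon_i,\quad V^2=v_R^2+v_S^2,\quad v_L^2=\sum_i v_i^2 .
$$

The majoron is the phase associated with $Q=L-2\eta T_3$. Absence of kinetic mixing with the $Z$ requires $\sum v^2QT_3=0$, summed over the VEVs, so that $\eta=v_L^2/(v_d^2+v_u^2+v_L^2)$. The decay constant is $F_J^2=\sum v^2Q^2=V^2+(1-\eta)v_L^2$.

Rotating all fields by $e^{iQJ/F_J}$ leaves only a derivative coupling to the $Q$ current [12]. The charges are $(2\eta,\eta,1+\eta)$ for $(\tilde W^-,\tilde H_d^-,e_i)$ and $(-2\eta,-\eta,-1)$ for $(\tilde W^+,\tilde H_u^+,e_i^c)$. A multiple of the unit matrix does not change flavor, so we may subtract the lepton charge from each list. The left-handed $\mu$–$e$ coupling is then

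$$
|c|=\frac{1}{F_J}\left|(1-\eta)\,\mathcal U_{e1}\mathcal U_{\mu1}^*+\mathcal U_{e2}\mathcal U_{\mu2}^*\right| ,\tag{2}
$$

where $\mathcal U_{i1}$ and $\mathcal U_{i2}$ are the wino and higgsino components of the left-handed lepton $i$. This is exact at tree level.

Each $e^c_i$ enters the mass matrix only through its own Yukawa coupling. The right-handed analogue of (2) therefore carries an extra factor $m_em/M^2\lesssim10^{-8}$, with $M$ a chargino mass, and we drop it.

When $\Lambda_i$ is negligible, $\mathcal U_{i1}\simeq0$ and $\mathcal U_{i2}\simeq\epsilon_i/\mu$, which gives

$$
|c|\simeq\frac{|\epsilon_e\epsilon_\mu|}{\mu^2V}.\tag{3}
$$

This is half of the corresponding term in the approximate coupling of [2], whose numerical results use exact diagonalization instead. As a check, at $\Lambda_i=0$ the light states are orthogonal to $\mu\tilde H_d^--\epsilon_ie_i$, and lepton number restricted to them is $\delta_{ij}-\epsilon_i\epsilon_j/\mu^2$ to second order.

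In the same limit, and for large $v_\Phi$, a bino LSP with $\tilde H_d$ component $N_{13}$ couples to $J\nu_i$ with strength $m_\chi N_{13}\epsilon_i/(\mu V)$. Its width into this channel is $\Gamma_\chi=m_\chi^3|N_{13}|^2|\vec\epsilon\,|^2/(16\pi\mu^2V^2)$. With $\Gamma(\mu\to eJ)=|c|^2m^3/32\pi$ one finds

$$
\Gamma(\mu\to eJ)\simeq 8\pi m^3\,\frac{|\epsilon_e\epsilon_\mu|^2}{|\vec\epsilon\,|^4}\,\frac{V^2\,\Gamma_\chi^2}{m_\chi^6|N_{13}|^4}.\tag{4}
$$

This is the analytic form of the link between muon and neutralino decays found numerically in [2]. What follows uses only the chirality of the coupling, and applies to any massless boson that couples in this way.

## 3 Phenomenology at low-energy experiments

### 3.1 Majoron emission and ordinary muon decay

After a Fierz rearrangement, the weak and majoron interactions involve the same current:

$$
\mathcal L=j^\alpha\left(-2\sqrt2G_F\,\bar\nu_\mu\gamma_\alpha P_L\nu_e+c\,\partial_\alpha J\right)+\text{h.c.},\qquad j^\alpha=\bar e\gamma^\alpha P_L\mu .\tag{5}
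$$

We work to lowest order in $G_F$ and $c$, and neglect operators suppressed by further powers of heavy masses. The current $j^\alpha$ needs no renormalization in QED. Infrared divergences are regulated with a photon mass.

Let $X$ be any state of electrons, positrons and photons with definite momenta and spins, and let $d\Phi_X=\prod_i d^3p_i/[(2\pi)^32E_i]$. Define

$$
q=p_\mu-P_X,\qquad t=q^2,\qquad T^\alpha=\langle X|j^\alpha(0)|\mu\rangle ,
$$

with $T^\alpha$ computed in full QED and $q^0>0$ understood.

Photons couple neither to the neutrinos nor to $J$. Up to phases, the two amplitudes are therefore $2\sqrt2G_FT^\alpha\,\bar u(k_1)\gamma_\alpha P_Lv(k_2)$ and $c\,q\cdot T$, to all orders in $\alpha$. The neutrino phase space gives

$$
\int d\Phi_2\,k_1^\alpha k_2^\beta=\frac{t\,g^{\alpha\beta}+2q^\alpha q^\beta}{96\pi},\qquad
\int d\Phi_2\,\mathrm{Tr}\!\left[\not{k}_1\gamma^\alpha P_L\not{k}_2\gamma^\beta P_L\right]=\frac{q^\alpha q^\beta-t\,g^{\alpha\beta}}{12\pi}.\tag{6}
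$$

The two rates are thus

$$
d\Gamma_\nu=\rho\,\theta(t)\,d\Phi_X,\qquad \rho=\frac{G_F^2}{3\pi m}\left(|q\cdot T|^2-t\,T\cdot T^*\right),\tag{7}
$$

$$
d\Gamma_J=\frac{\pi|c|^2}{m}\,|q\cdot T|^2\,\delta(t)\,d\Phi_X .\tag{8}
$$

The amplitude $T^\alpha$ has no singularity at $t=0$. A singularity in this variable needs an intermediate state with the flavor quantum numbers of $j^\alpha$, and such states begin at $t=(m+m_e)^2$. The second term of $\rho$ therefore vanishes at $t=0$, and we arrive at

$$
\boxed{\;d\Gamma_\nu+d\Gamma_J=\rho\,\big[\theta(t)+b\,\delta(t)\big]\,d\Phi_X,\qquad b=\frac{3\pi^2|c|^2}{G_F^2}\;}\tag{9}
$$

The constant $b$ is the same for all $X$ and receives no QED corrections. Since (9) holds state by state at fixed regulator, it survives the sum over unresolved radiation. Replacing $T^\alpha T^{\beta*}$ by the product of amplitudes with different spin labels shows that it also holds for the full spin density matrix.

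We define

$$
B=\frac{2b}{m^2}=\frac{6\pi^2|c|^2}{G_F^2m^2},\tag{10}
$$

which is the lowest-order value of $Br(\mu\to eJ)$. To first order in $b$ one has $\theta(t)+b\,\delta(t)=\theta(t+b)$. The majoron thus moves the missing-mass edge from $t=0$ to $t=-Bm^2/2$ and has no other effect.

In particular, no angular correlation or polarization measurement separates signal from background at the edge. In a narrow window $0\le t<t_0$, their ratio is $b/t_0$ in every channel and for any cuts on the other variables. Ref. [7] observed in simulations of $\mu\to3eJ$ that further kinematic variables added little, and eq. (9) explains this for a left-handed coupling. The same proof applies to $\tau\to\ell J$. A right-handed coupling gives the mirror image of (8).

### 3.2 Radiative corrections

By (9), any calculation of the background that is differential in $t$ is also a calculation of the signal at the same order. The background is known at NNLO for $X=e$ [8], and at NLO for $X=e\gamma$ [13] and $X=3e$ [14]. In each channel this is one order beyond the signal predictions of [6–8].

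Near the endpoint the result can be written explicitly. Let $x=2E_e/m$, $z=m_e/m$ and $\delta=1+z^2-x$, and let $k$ be the total momentum of the radiation. Then $m^2\delta=t+\omega$, with $\omega=2q\cdot k+k^2\ge0$. Write $S(t,\omega)=d^2\Gamma_\nu/dt\,d\omega$, and let $\Gamma_J(\delta)$ be the signal rate within $\delta$ of the endpoint. Equation (9) gives

$$
\frac{d\Gamma_\nu}{dx}=m^2\!\int_0^{m^2\delta}\!d\omega\,S(m^2\delta-\omega,\omega),\qquad
\Gamma_J(\delta)=b\int_0^{m^2\delta}\!d\omega\,S(0,\omega).\tag{11}
$$

For $\delta\to0$ only the part of $S$ that is singular at $\omega=0$ survives. This is the soft-photon part, the non-radiative rate times the eikonal factors of the charged particles. It is continuous at $t=0$, because $q$ carries no charge and so generates no collinear singularity. Hence the two integrals agree at leading power in $\delta$:

$$
\Gamma_J(\delta)=\frac{b}{m^2}\frac{d\Gamma_\nu}{dx}=\frac{|c|^2m^3}{32\pi}\,\delta^{\,\beta}\left(1+ak_1+a^2k_2+\dots\right).\tag{12}
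$$

The cumulative signal is the Michel spectrum itself. In the second equality we inserted the resummed endpoint spectrum of [8], neglecting $O(z^2)$ terms. Here $a=\alpha/\pi$, $\beta=-2a(1+\ln z)$, $k_1=-2-\frac32\ln z$, and $k_2$ is the sum of eqs. (21) and (25) of that paper. Equation (12) is the signal line shape at NNLO, with soft logarithms resummed to next-to-next-to-leading accuracy.

## 4 Experimental constraints and $Br(\mu\to eJ\gamma)$

### 4.1 Background and momentum scale

Any recorded quantity has an expectation value $G(X)$ for a given true final state. The function $G$ includes acceptance, resolution and undetected particles. A relative error $\xi$ in the momentum scale replaces $G(\vec p_i)$ by $G((1+\xi)\vec p_i)$.

Let $D=\sum_i\vec p_i\cdot\nabla_i$. Integrating by parts in the $3n$ momentum components gives

$$
\frac{\partial}{\partial\xi}\int G\,d\Gamma_\nu=\int (DG)\,\rho\,\theta(t)\,d\Phi_X=\int G\,\rho\,\big[\kappa\,\delta(t)-H\,\theta(t)\big]\,d\Phi_X ,\tag{13}
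$$

where $H=3n+D\ln(\rho/\prod_iE_i)$ and $\kappa=-Dt$. In the muon rest frame $t=(m-\sum E_i)^2-|\sum\vec p_i|^2$, so at the edge

$$
\kappa=2q^0\Big(m-\sum_i\frac{m_i^2}{E_i}\Big)\;\xrightarrow{\,m_e\to0\,}\;m^2(1-\hat s),\qquad \hat s=\frac{P_X^2}{m^2}.\tag{14}
$$

Let $\kappa_1$ be the value of $\kappa$ for a single electron. Combining (9) and (13), at $b=\xi=0$,

$$
\boxed{\;\Big(\frac{\partial}{\partial b}-\frac1{\kappa_1}\frac{\partial}{\partial\xi}\Big)\!\int G\,d\Gamma=\int G\,\rho\,\Big[u\,\delta(t)+\frac{H}{\kappa_1}\,\theta(t)\Big]d\Phi_X,\qquad u=1-\frac{\kappa}{\kappa_1}\;}\tag{15}
$$

This holds for any detector and to all orders in $\alpha$.

From now on we neglect $m_e$, so that $\kappa_1=m^2$ and $u=\hat s$. Equation (15) says that a majoron signal is the sum of three things:

1. a scale error $\xi=B/2$;
2. a reweighting of the continuum by $1+BH/2$;
3. the original signal multiplied by $\hat s$.

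The function $H$ has no edge term. For example, $H=(9-8x)/(3-2x)$ for unpolarized tree-level decay. The second item can therefore be detected only if the shape of the acceptance is known to a relative accuracy of order $B$. Equivalently, the measured edge lies at

$$
\Delta=-m^2\left[\frac B2+\xi\,(1-\hat s)\right].\tag{16}
$$

For a single electron $\hat s=0$, and we recover the degeneracy found by TWIST [5]. The degeneracy persists for soft photons and for collimated $e\gamma$ or $3e$ systems, which dominate the radiative rates. This is so even if no individual track is near the Michel endpoint.

### 4.2 Bounds on branching ratios

We consider a search in which $\xi$, the normalization and the size of the continuum reweighting are not known beforehand to an accuracy of order $B$. They are treated as free parameters. This excludes an external calibration of that accuracy. It also excludes fits that take the acceptance as known and calibrate on the continuum, as in the projections of [15, 16].

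Let $n$ be the expected density of recorded events. By (15), the free parameters can be varied together with $B$ in such a way that $n$ changes only by $n_{\rm res}\,dB$, where $n_{\rm res}$ is the recorded signal per unit $B$, weighted with $\hat s$.

For Poisson data, the derivative of the log-likelihood in this direction has variance $\int n_{\rm res}^2/n$. Its covariance with any unbiased estimator $\hat B$ is one. The Cauchy–Schwarz inequality then gives the Cramér–Rao bound

$$
\frac1{\mathrm{Var}\,\hat B}\le\int\frac{n_{\rm res}^2}{n}.\tag{17}
$$

Additional unknown parameters and accidental coincidences cannot lower the variance.

We evaluate (17) for Gaussian errors, at leading order in the resolution and in $\alpha$. Let $\tau$ be the measured value of $t$, with resolution $\sigma$ depending on the remaining variables. Let $dP$ be the probability that a majoron event is recorded at given values of those variables. For $N$ muon decays, eqs. (9) and (10) give, near the edge,

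$$
n=\frac{2N}{m^2}\,dP\;\Phi(\tau/\sigma),\qquad n_{\rm res}=N\hat s\,dP\;\frac{\phi(\tau/\sigma)}{\sigma},
$$

where $\phi$ and $\Phi$ are the standard normal density and distribution function. Integrating over $\tau$,

$$
\frac1{\mathrm{Var}\,\hat B}\le\frac{NKm^2}{2}\int dP\,\frac{\hat s^2}{\sigma},\qquad K=\int_{-\infty}^\infty\frac{\phi^2}{\Phi}\simeq0.903 .\tag{18}
$$

If the scale were known, $\hat s^2$ would be replaced by 1. Radiative events whose photon is missed add a term of order $N\alpha^2$ without the factor $1/\sigma$, which we neglect.

The bound (18) can be attained. Divide the radiative events into bins $j$ and fit the edge position $\Delta_j$ in each. The same integral shows that a maximum-likelihood fit has inverse variance $w_j=2NK\,dP_j/(m^2\sigma_j)$. Fitting a smooth acceptance in a window $\sigma\ll t_0\ll m^2$ changes this only by a relative amount $O(\sigma/t_0)$. With $\Delta_1$ the edge of the single-electron sample, define

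$$
\hat B=-\frac2{m^2}\,\frac{\sum_jw_j\hat s_j\,[\Delta_j-(1-\hat s_j)\Delta_1]}{\sum_jw_j\hat s_j^2}.\tag{19}
$$

By (16), this has mean $B$ and does not depend on $\xi$. The error on $\Delta_1$ is a relative $O(\alpha)$ effect, since that sample is larger by $1/\alpha$. The variance is therefore $4/(m^4\sum_j w_j\hat s_j^2)$, which saturates (18).

For $X=e\gamma$, put $y=2E_\gamma/m$, so that $\hat s=x+y-1$. The signal distribution is [2, 3]

$$
dP=\frac{\alpha}{2\pi}f\,dx\,dy,\qquad f=\frac{(1-x)(2-y-xy)}{y^2\,\hat s}.
$$

At the edge, $\partial t/\partial\ln E_\gamma=-2q\cdot k=-m^2(1-x)$. A relative photon energy resolution $r_\gamma(y)$ thus implies $\sigma\ge m^2r_\gamma(1-x)$, since other independent errors add in quadrature. The weight $\hat s^2$ removes both the soft and the collinear singularity:

$$
\int_{1-y}^1dx\,\frac{f\hat s^2}{1-x}=\frac1{y^2}\int_0^yd\hat s\;\hat s\,(2-2y+y^2-\hat sy)=1-y+\frac{y^2}6 .
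$$

We obtain

$$
\boxed{\;\frac1{\mathrm{Var}\,\hat B}\le\frac{NK\alpha}{4\pi}\int_0^1dy\,\frac{1-y+y^2/6}{r_\gamma(y)}=\frac{5\alpha KN}{36\pi r_\gamma}\;}\tag{20}
$$

where the last form holds for constant $r_\gamma$. Numerically, the standard deviation satisfies

$$
\delta B\ge2.6\times10^{-7}\left(\frac{r_\gamma}{0.02}\right)^{1/2}\left(\frac{10^{15}}N\right)^{1/2}.\tag{21}
$$

No choice of cuts, and no improvement in electron or angular resolution, can take the $e\gamma$ channel below this value.

### 4.3 Comparison

**Two-body versus radiative mode.** With a known scale, the two-body search has $\sigma=m^2r_e$, where $r_e$ is the relative electron resolution. Then $\delta B=(2r_e/KN)^{1/2}$, which is $2\times10^{-9}$ for $r_e=2\times10^{-3}$ and $N=10^{15}$. This is far below (21), in agreement with the ranking found in [2].

A scale uncertainty $\delta\xi$ adds an error $2\,\delta\xi$, however. For an ideal radiative search with these parameters, the ranking is reversed once $\delta\xi\gtrsim10^{-7}$. Two standard deviations in (21) correspond to $\mu^2V/|\epsilon_e\epsilon_\mu|\simeq9\times10^9$ GeV in s-RPV, compared with $8\times10^8$ GeV from TWIST.

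**MEG II.** Ref. [6] projects a reach $F\equiv\sqrt2/|c|=(5.8\text{–}10.3)\times10^9$ GeV with $1.8\times10^{14}$ muons, neglecting systematic errors. The calorimeter acceptance used there is 11.4% of the solid angle and is symmetric along the beam, so the polarization term drops out. The measured photon resolution is about 2% and the photon scale uncertainty 0.4% [17].

With these inputs, and even with perfect electron detection, (20) gives $\delta B\ge1.8\times10^{-6}$. At two standard deviations the reach is then at most $F\simeq4.6\times10^9$ GeV, or $5.5\times10^9$ GeV for $r_\gamma=1\%$. The projected range therefore needs a calibration at the $10^{-6}$ level.

**Mu3e.** The reach projected for $\mu\to3eJ$ corresponds to $B\approx5\times10^{-7}$, and comes from highly collimated tracks [7]. For a left-handed coupling, (16) shows that $\xi\approx3\times10^{-7}$ produces the same effect. If the scale is set on the Michel edge, events with a visible mass of 30 MeV retain 8% of their signal. The optimal analysis is (19) and its sensitivity is (18). We have not evaluated that integral for the Mu3e acceptance.

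These numbers are limits in principle and involve no detector simulation. Saturation was shown only for an unknown common scale and a smooth unknown acceptance. A separate photon scale, an uncertain resolution or a bias in the opening angle will increase the error, while leaving the bounds valid.

## 5 Summary

The majoron of spontaneous R-parity violation couples to the same $\mu$–$e$ current as the neutrino pair. Its emission is therefore ordinary muon decay at zero missing mass, multiplied by a constant, in every visible channel and to all orders in QED. The tree-level resemblance noted in [2] is one case of this identity. All QED corrections to the signal follow from those to the background, and the NNLO endpoint line shape is given by eq. (12).

The identity also fixes what a search can achieve. The signal is a shift of the missing-mass edge, and only its dependence on the visible mass distinguishes it from an error in the momentum scale. Radiative modes provide a calibration-independent measurement through events of large visible mass. The estimator (19) extracts it optimally, and eq. (20) gives the best possible sensitivity of $\mu\to eJ\gamma$ in such a search.

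## Appendix: Checks

**Radiative decay at tree level.** For unpolarized muons and $m_e=0$, the Standard Model distribution is $dBr=(\alpha/8\pi)(F^{(0)}/y)\,dx\,dy\,d\cos\theta$, with $F^{(0)}$ given in [18]. Since $t/m^2=1-x-y+xy(1-\cos\theta)/2$, eq. (9) requires $F^{(0)}=4xy^2f$ at $t=0$. At $x=y=3/4$ both sides equal $33/32$, and at $x=1/2$, $y=1$ both equal 1.

**Endpoint at order $\alpha$.** The inclusive correction to $d\Gamma_\nu/dt$ at $t=0$ is $1+a(5/4-\pi^2/3)$ [19]. By (9) this is also the correction to the total signal rate.

The signal below the endpoint follows from $f$. We add the collinear mass term $-2z^2/\hat s^2$, where now $\hat s=2p_e\cdot k/m^2$, and integrate over $z^2(1-x)/x<\hat s<x$ with $y=1-x+\hat s$:

$$
\frac{dP}{dx}=\frac a2\left[\frac{1+x^2}{1-x}\ln\frac{x^2}{z^2}-\frac{4x}{1-x}\right].
$$

Its integral over $0<x<1-\delta$ is

$$
a\left[2(1+\ln z)\ln\delta+\frac32\ln z+\frac{13}4-\frac{\pi^2}3\right].
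$$

Subtracting this from the total leaves

$$
1+a\left[-2-\frac32\ln z-2(1+\ln z)\ln\delta\right].
$$

This reproduces the constants $k_1$ and $\beta$ in (12), which [8] obtained from the Michel spectrum.
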